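# Two-loop couplings and supernova bounds for axion-like particles with enhanced τ couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light axion-like particle (ALP) coupled only to the τ lepton has so far been constrained mainly through the photon coupling generated by a τ loop. That coupling is suppressed by $m_a^2/m_\tau^2$, whereas the two-loop couplings to electrons, muons and nucleons are not. We compute the latter in closed form, as a finite integral of definite sign, and show that they control the phenomenology below the GeV scale. Dilepton decays dominate for masses of 1–110 MeV and 0.21–0.68 GeV, and nucleon bremsstrahlung dominates production in supernovae. Existing γ-ray data then give $m_\tau|c_\tau|/f_a\lesssim(1\text{–}2)\times10^{-6}$ for masses between 1.1 and 100 MeV. This improves on previous limits and projections by one to almost four orders of magnitude. Below 10 MeV, supernova cooling also covers the couplings up to about 0.1 that Belle II could reach.

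## I. Introduction

Axion-like particles arise as pseudo-Nambu–Goldstone bosons in many extensions of the Standard Model. If the underlying symmetry is related to flavor, their largest couplings may be to the third generation. The coupling to the τ lepton is especially hard to test, because τ leptons decay quickly and are absent from stars.

Alda, Levati, Paradisi, Rigolin and Selimović [1] mapped the constraints on such a τ-philic ALP. They obtained supernova (SN) limits for $m_a\simeq10$–$400$ MeV from the photon coupling induced by a τ loop. For lighter ALPs they identified mono-photon events and the τ anomalous magnetic moment at Belle II as the best probes. They also estimated the branching ratios into light leptons to be below $10^{-3}$. Later studies of beam dumps [2] and τ dipole moments [3] likewise use the τ and photon couplings only.

Several radiative effects relevant here are known. One-loop ALP–$Z$ mixing generates an electron coupling, which gives the white-dwarf limit $f_a/|c_\tau|\gtrsim7\times10^4$ GeV for masses below the keV scale [4–6]. The two-loop mixing of axial currents goes back to Refs. [7,8]. It is contained in the ALP renormalization-group equations [9,10], which have been applied to flavor-universal lepton couplings [11]. That loop-induced nucleon couplings can matter in supernovae was noted for photon-coupled ALPs in Ref. [12]. Bounds combining nucleon production with ALP decay were developed in Refs. [13–15], and the decay $a\to e^+e^-\gamma$ was used for electron-coupled ALPs in Ref. [16].

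In this Letter we show that these effects replace the τ-loop description of a light τ-philic ALP. We obtain its light-fermion couplings, including the non-logarithmic terms of the two-loop gauge contribution. The electron coupling is eight times larger than $Z$ mixing alone predicts, and the isoscalar nucleon coupling is nearly independent of $Z$ mixing. The resulting limits, collected in Table II, use the same definition of a τ-philic ALP as Ref. [1] and assume nothing about the early Universe.

Section II sets up the effective theory, and Sec. III derives the induced couplings. Astrophysical bounds follow in Sec. IV and the consequences for laboratory searches in Sec. V. Section VI examines the dependence on ultraviolet physics, Sec. VII compares with other spin-0 particles, and Sec. VIII concludes.

## II. ALP Effective Field Theory

We use the interactions

$$
\mathcal L_{\rm int}=-\frac{\alpha}{4\pi}c^0_{\gamma\gamma}\frac{a}{f_a}F_{\mu\nu}\tilde F^{\mu\nu}-\frac{\partial_\mu a}{2f_a}\sum_f c_f\,\bar f\gamma^\mu\gamma_5f ,\tag{1}
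$$

with $\epsilon^{0123}=1$. The ALP is τ-philic if $c_\tau$ is the only coupling present at the new-physics scale $M$. We set $c^0_{\gamma\gamma}=0$ until Sec. VI and define

$$
g_\tau=\frac{m_\tau|c_\tau|}{f_a},\qquad \kappa_f=-\frac{c_f}{c_\tau},\qquad g_{af}=\frac{m_f}{m_\tau}\,\kappa_f\,g_\tau .\tag{2}
$$

The decay widths are

$$
\Gamma_{\ell\ell}=\frac{g_{a\ell}^2m_a\beta_\ell}{8\pi},\qquad
\Gamma_{\gamma\gamma}=\frac{\alpha^2m_a^3}{64\pi^3f_a^2}\,|c^{\rm eff}_{\gamma\gamma}|^2,\tag{3}
$$

where $\beta_\ell=(1-4m_\ell^2/m_a^2)^{1/2}$. Each lepton contributes $c_\ell B_1(4m_\ell^2/m_a^2)$ to $c_{\gamma\gamma}^{\rm eff}$, with $B_1$ given in App. A. For the τ, $B_1\simeq-m_a^2/12m_\tau^2$. At $m_a=10$ MeV this is only $2.6\times10^{-6}$ in magnitude, less than the two-loop factor $\alpha^2/\pi^2$. Higher loops therefore cannot be neglected.

Above the weak scale we couple the ALP to $\tau_R$. Section VI shows that axial and left-handed couplings give stronger bounds.

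A simple completion gives $M$ a precise meaning and makes the loops finite. Add a vector-like singlet lepton $E$ of hypercharge $-1$, with

$$
\mathcal L\supset-\bar E_L\left(M_0E_R+\mu\,e^{ia/f_a}\tau_R^0\right)-y\,\bar L_3H\tau_R^0+{\rm h.c.}\tag{4}
$$

The rotation $E\to e^{ia/f_a}E$ is anomaly free and removes $a$ from the mass terms. In the mass basis, with $M^2=M_0^2+\mu^2$ and $\sin\theta=\mu/M$, the interaction becomes

$$
-\frac{\partial_\mu a}{f_a}\left[\bar E\gamma^\mu E+\sin^2\!\theta\left(\bar\tau_R\gamma^\mu\tau_R-\bar E_R\gamma^\mu E_R\right)+\dots\right].\tag{5}
$$

The dots are $E$–τ transition currents. They do not enter the gauge loops below, because hypercharge is diagonal. Thus $c_\tau=-c_E=\sin^2\theta$ and $c^0_{\gamma\gamma}=0$, and no light fermion couples at tree level.

## III. Couplings to light fermions

*Two-photon exchange.* To first order in its momentum, the ALP acts on the τ as a constant axial field $b_\mu=-c_\tau\partial_\mu a/2f_a$. For photons of virtuality $k^2=-K^2$, the τ triangle gives (App. A)

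$$
\mathcal L_{\rm eff}=-\frac{\alpha}{\pi}\,\Phi\!\left(\frac{K^2}{m_\tau^2}\right)b_\mu\epsilon^{\mu\nu\rho\sigma}A_\nu\partial_\rho A_\sigma,\qquad
\Phi(u)=\int_0^1\!dz\,\frac{z(1-z)u}{1+z(1-z)u}.\tag{6}
$$

The function $\Phi$ increases monotonically from $u/6$ at small $u$ to 1 at large $u$. The suppression present for real photons thus disappears when $K\gtrsim m_\tau$.

Now attach both photons to a light fermion of charge $Q_f$. Since $\Phi$ cuts off the infrared, the fermion mass and momentum can be set to zero:

$$
\begin{aligned}
i\,\delta\mathcal L&=\frac{2i\alpha}{\pi}e^2Q_f^2\,b_\mu\epsilon^{\mu\nu\rho\sigma}\!\int\!\frac{d^4k}{(2\pi)^4}\frac{k_\rho k^\lambda}{(k^2)^3}\,\Phi\;\bar f\gamma_\nu\gamma_\lambda\gamma_\sigma f\\
&=-i\,\frac{3\alpha^2Q_f^2}{4\pi^2}\,b_\mu\,\bar f\gamma^\mu\gamma_5f\int\frac{dK^2}{K^2}\,\Phi .
\end{aligned}\tag{7}
$$

The second line uses $k_\rho k^\lambda\to\delta_\rho^\lambda k^2/4$, the identity $\epsilon^{\mu\nu\rho\sigma}\gamma_\nu\gamma_\rho\gamma_\sigma=6i\gamma^\mu\gamma_5$, and a Wick rotation. The $E$ loop has the opposite sign and removes the ultraviolet divergence.

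*Including the $Z$ boson.* Diagrams containing a $Z$ matter only at $K\gg m_\tau$. There the τ mass is negligible and only $\tau_R$ runs in the loop.

Both $\tau_R$ and $E$ couple to hypercharge alone. Summing γ and $Z$ exchange with a fermion of chirality $h$ therefore replaces $Q_f$ on each boson line by

$$
q_{fh}=Q_f-r\,\frac{T_3^{fh}-Q_fs_w^2}{c_w^2}=(1-r)\,Q_f+r\,\frac{Y_{fh}}{c_w^2},\qquad r=\frac{K^2}{K^2+m_Z^2}.\tag{8}
$$

Longitudinal terms in the propagators vanish against the $\epsilon$ tensor. The axial coupling is the average over the two chiralities:

$$
\kappa_f^{\rm gauge}=\frac{3\alpha^2}{8\pi^2}\int_0^\infty\frac{dK^2}{K^2}\left[\Phi\!\left(\frac{K^2}{m_\tau^2}\right)-\Phi\!\left(\frac{K^2}{M^2}\right)\right]\left(q_{fL}^2+q_{fR}^2\right).\tag{9}
$$

The integrand is positive for every $M>m_\tau$, so different momentum regions cannot cancel. For $m_\tau^2\ll m_Z^2\ll M^2$, the integrals of App. A give $\kappa_f^{\rm gauge}=3\alpha^2S_f/8\pi^2$, with

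$$
S_f=\sum_{h=L,R}\left[Q_f^2\left(\ln\frac{m_Z^2}{m_\tau^2}-3\right)+\frac{2Q_fY_{fh}}{c_w^2}+\frac{Y_{fh}^2}{c_w^4}\left(\ln\frac{M^2}{m_Z^2}+1\right)\right].\tag{10}
$$

The logarithms agree with the anomalous dimensions of Refs. [7,9].

*ALP–$Z$ mixing.* We rederive this known term [4] to fix its relative sign. Write $z_\mu=-gZ_\mu/2c_w$, so that the axial $Z$ coupling is $T_3^fz_\mu\bar f\gamma^\mu\gamma_5f$. To logarithmic accuracy, the $Z$ mass term and the τ loop give

$$
\mathcal L=\frac{v^2}{2}z^2+\frac{m_\tau^2}{4\pi^2}\ln\frac{M^2}{m_\tau^2}\left(b-\frac z2\right)^2,\tag{11}
$$

with $v=246$ GeV. Eliminating $z$ yields

$$
\kappa_f^Z=-T_3^f\,\frac{m_\tau^2}{4\pi^2v^2}\ln\frac{M^2}{m_\tau^2}.\tag{12}
$$

This adds to Eq. (9) for charged leptons and cancels in $\kappa_u+\kappa_d$.

**Table I.** Induced couplings in units of $10^{-5}$, for $M=1$ TeV, $\alpha=1/128$ and $s_w^2=0.231$.

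| $f$ | $S_f$ | $\kappa_f^{\rm gauge}$ | $\kappa_f^Z$ | $\kappa_f$ |
|---|---|---|---|---|
| $e,\mu$ | 25.9 | 6.00 | 0.84 | 6.84 |
| $u$ | 10.4 | 2.41 | −0.84 | 1.58 |
| $d,s$ | 2.59 | 0.60 | 0.84 | 1.44 |

*Nucleons.* The region $K<1$ GeV contributes at most $(1\,{\rm GeV})^2/6m_\tau^2\simeq0.05$ to $\int dK^2\,\Phi/K^2$, whose full value is about 12. The quark description is therefore adequate, and

$$
\kappa_p+\kappa_n=(\Delta u+\Delta d)(\kappa_u+\kappa_d)+2\Delta s\,\kappa_s .\tag{13}
$$

We use the lattice values $\Delta u=0.847$, $\Delta d=-0.407$ and $\Delta s=-0.035$ [17]. The results are

$$
\kappa_e=\kappa_\mu=\left[6.8+1.1\ln\frac{M}{\rm TeV}\right]10^{-5},\qquad
\kappa_p+\kappa_n=\left[1.2+0.19\ln\frac{M}{\rm TeV}\right]10^{-5}.\tag{14}
$$

We estimate an uncertainty below 10% on $\kappa_e$, mainly from the running of the gauge couplings. For $\kappa_p+\kappa_n$ it is about 30%, from the spread of lattice results [17,18] and from QCD corrections.

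Both couplings grow with $M$. We take $M=1$ TeV, far below the values of $f_a/|c_\tau|$ that we will constrain. Then

$$
g_{ae}=2.0\times10^{-8}g_\tau,\qquad g_{a\mu}=4.1\times10^{-6}g_\tau,\qquad g_{ap}+g_{an}=6.5\times10^{-6}g_\tau .\tag{15}
$$

*Decays.* Let $\Gamma^{(\tau)}_{\gamma\gamma}$ be the τ-loop width used in Refs. [1,2]. With $\alpha=1/137$ for real photons, Eq. (3) gives

$$
R_\ell\equiv\frac{\Gamma_{\ell\ell}}{\Gamma_{\gamma\gamma}^{(\tau)}}=\frac{1152\pi^2\kappa_e^2m_\ell^2m_\tau^4}{\alpha^2m_a^6}\,\beta_\ell,\qquad
R_e=\beta_e\left(\frac{117\ {\rm MeV}}{m_a}\right)^{6},\qquad
R_\mu=\beta_\mu\left(\frac{0.69\ {\rm GeV}}{m_a}\right)^{6}.\tag{16}
$$

The photon coupling itself also changes:

$$
c^{\rm eff}_{\gamma\gamma}\simeq-c_\tau\left[\frac{m_a^2}{12m_\tau^2}+\kappa_e\sum_{\ell=e,\mu}B_1\!\left(\frac{4m_\ell^2}{m_a^2}\right)\right].\tag{17}
$$

We have dropped hadronic terms of order $\kappa_qm_a^2/m_\pi^2$, which amount to a few percent at most for $m_a\le100$ MeV. The electron loop exceeds the τ loop below 50 MeV.

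It follows that $a\to e^+e^-$ dominates from threshold to 110 MeV, and $a\to\mu^+\mu^-$ dominates from threshold to 0.68 GeV. At 10 MeV the lifetime is $2.6\times10^6$ times shorter than the τ loop predicts. We thus disagree with the estimate in Ref. [1] that the dilepton branching ratios are below $10^{-3}$. By Eq. (16), this holds only for $m_a\gtrsim2$ GeV.

## IV. Astrophysical bounds

*Red giants.* The tip of the red-giant branch requires $g_{ae}<1.6\times10^{-13}$ at 95% CL [19]. Hence

$$
g_\tau<8\times10^{-6}\qquad(m_a\lesssim10\ {\rm keV}).\tag{18}
$$

For the same data and the same $M$, this is eight times stronger than the $Z$-mixing bound of Refs. [4–6].

*Supernova production.* The nucleon bremsstrahlung luminosity is proportional to $g_{an}^2+0.61g_{ap}^2+0.53g_{an}g_{ap}$ [20]. Published limits usually assume $g_{an}=0$, so we define the equivalent proton coupling $\bar g$ by

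$$
0.61\,\bar g^2=g_{an}^2+0.61g_{ap}^2+0.53g_{an}g_{ap}\ \ge\ 0.49\,(g_{ap}+g_{an})^2 .\tag{19}
$$

The inequality holds because the difference, $0.51g_{an}^2+0.12g_{ap}^2-0.45g_{an}g_{ap}$, is positive definite. We use the resulting lower bound, $\bar g=5.8\times10^{-6}g_\tau$. It does not involve the isovector coupling, in which Eqs. (9) and (12) nearly cancel.

For $m_a\lesssim30$ MeV we take the time-integrated spectrum of Ref. [14], obtained for an $18M_\odot$ progenitor:

$$
\frac{dN_0}{dE}=\frac{9.08\times10^{55}}{\rm MeV}\left(\frac{\bar g}{10^{-9}}\right)^2\left(\frac{E}{E_0}\right)^{2.2}e^{-3.2E/E_0},\qquad E_0=103.2\ {\rm MeV}.\tag{20}
$$

We assume that Eq. (19) also describes its normalization. The number of emitted ALPs is then

$$
N_a=1.85\times10^{64}\,g_\tau^2 .\tag{21}
$$

Pionic, leptonic and photonic production are omitted, which is conservative for free-streaming ALPs.

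*SN 1987A cooling.* Without pionic processes, Ref. [21] excludes $1.6\times10^{-9}\lesssim g_{ap}\lesssim2.5\times10^{-6}$ for $m_a\lesssim10$ MeV. This corresponds to

$$
3\times10^{-4}\lesssim g_\tau\lesssim0.1\quad\text{excluded}\qquad(m_a\lesssim10\ {\rm MeV}).\tag{22}
$$

The nominal upper edge is 0.4. We quote 0.1 so that the decay length remains larger than the neutrinosphere. Couplings above $2\times10^{-3}$ lie in the trapping regime, where SN limits are less certain.

*Galactic positrons.* The 511 keV line allows at most $1.6\times10^{52}$ positrons per SN from decays at distances between $10^{14}$ cm and 1 kpc [14]. The decay length is

$$
\ell_a\simeq\frac{1.3\times10^{18}\ {\rm cm}}{\beta_e}\,\frac{E}{100\ {\rm MeV}}\left(\frac{10\ {\rm MeV}}{m_a}\right)^2\left(\frac{10^{-6}}{g_\tau}\right)^2 .\tag{23}
$$

For $g_\tau\simeq10^{-6}$ and $1.1\le m_a/{\rm MeV}\le30$, essentially every ALP gives a positron in this range of distances. Equation (21) then implies

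$$
g_\tau<9\times10^{-7}\qquad(1.1\ {\rm MeV}\le m_a\le30\ {\rm MeV}).\tag{24}
$$

This exclusion extends up to the cooling band. Take $g_\tau=3\times10^{-4}$ and $m_a\le10$ MeV. The 44% of ALPs with $E>100$ MeV have $\ell_a>1.4\times10^{13}$ cm, so more than $6\times10^{53}$ of them decay beyond $10^{14}$ cm. For 1.1–10 MeV, Eqs. (22) and (24) therefore exclude the whole interval $9\times10^{-7}<g_\tau\lesssim0.1$.

*Gamma rays from SN 1987A.* A second bound does not depend on positron transport. During $t_{\rm obs}=223$ s after the neutrino burst, the fluence between $E_1=25$ MeV and $E_2=100$ MeV was below $1.78\ {\rm cm}^{-2}$ [15,22,23]. At a distance of 51.4 kpc this means $N_\gamma<5.6\times10^{47}$.

Consider an ALP of energy $E$ and momentum $p$ that decays at proper time $t_0$. It emits a photon of rest-frame energy $xm_a/2$.

- The photon's laboratory energy $E_\gamma$ is uniformly distributed between $x(E-p)/2$ and $x(E+p)/2$.
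- If $\vartheta$ is its laboratory emission angle, its delay is $t_0(E-p\cos\vartheta)/m_a=t_0\,xm_a/2E_\gamma$.
- It escapes the progenitor if $t_0>R_\star m_a/p$, where $R_\star=3\times10^{12}$ cm $=100$ s [23].

Near the limits found below, the allowed $t_0$ are much shorter than the lifetime. Therefore

$$
N_\gamma=\int dE\,\frac{dN}{dE}\int dx\,\frac{d\Gamma_\gamma}{dx}\int\frac{dE_\gamma}{xp}\left[\frac{2t_{\rm obs}E_\gamma}{xm_a}-\frac{R_\star m_a}{p}\right]_+ .\tag{25}
$$

The last integral runs over the overlap of the kinematic range with $[E_1,E_2]$. For $m_a^2\gg m_e^2$, two-photon decay and standard final-state radiation give

$$
\frac{d\Gamma_\gamma}{dx}=2\Gamma_{\gamma\gamma}\,\delta(1-x)+\frac{\alpha\Gamma_{ee}}{\pi x}\left\{\left[1+(1-x)^2\right]\ln\frac{(1-x)m_a^2}{m_e^2}-2(1-x)\right\}.\tag{26}
$$

We evaluate Eq. (25) in three mass ranges, with details in App. B.

(i) For $m_a<2m_e$, only the first term of Eq. (26) is present, and it is governed by the electron loop. We find $N_\gamma\ge2.9\times10^{66}g_\tau^4(m_a/{\rm MeV})^6$, so

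$$
g_\tau<2.1\times10^{-5}\,({\rm MeV}/m_a)^{3/2}.\tag{27}
$$

(ii) For $3\lesssim m_a/{\rm MeV}\lesssim30$, we find $N_\gamma=N_at_{\rm obs}\Gamma_{ee}\,\mathcal I/m_a=9.7\times10^{70}g_\tau^4\,\mathcal I/{\rm MeV}$, where

$$
\frac{\mathcal I}{\rm MeV}=0.30\left(\ln\frac{m_a^2}{m_e^2}-1.6\right)+114\,\frac{\Gamma_{\gamma\gamma}}{\Gamma_{ee}} .\tag{28}
$$

The bound is nearly independent of the mass:

$$
g_\tau<1.55\times10^{-6}\,({\rm MeV}/\mathcal I)^{1/4}.\tag{29}
$$

(iii) For $30\lesssim m_a/{\rm MeV}\le100$, we keep only $a\to\gamma\gamma$ and include the mass suppression of the spectrum. The limits are $g_\tau<1.6$, $1.2$ and $1.0\times10^{-6}$ at 50, 70 and 100 MeV.

At larger couplings the decay products can form an opaque fireball. For photon-coupled ALPs, that regime is excluded by Pioneer Venus Orbiter data [24]. We have not repeated that analysis, so above 30 MeV we establish only the lower edge of the excluded band.

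*Comparison with previous limits.* For a photon-coupled ALP, the γ-ray limit is $g_{a\gamma}\lesssim10^{-11}\,{\rm GeV}^{-1}(10\ {\rm MeV}/m_a)^{1/2}$ [14,23]. The prescription of Ref. [1] is $g_{a\gamma}=\alpha|c_\tau B_1|/\pi f_a$, which turns this into

$$
g_\tau\lesssim3\times10^{-3}\,(10\ {\rm MeV}/m_a)^{5/2}.\tag{30}
$$

We use Eq. (30) as an approximate reconstruction of the SN limit of Ref. [1]. The Belle II mono-photon projection there, for $50\ {\rm ab}^{-1}$, corresponds to $g_\tau\simeq7\times10^{-3}$.

**Table II.** Smallest excluded $g_\tau=m_\tau|c_\tau|/f_a$ for $M=1$ TeV. The second column is the best earlier limit or projection known to us that needs no cosmological assumption. Parentheses in the third column give the independent γ-ray bound.

| $m_a$ | Previous | This work | Probe |
|---|---|---|---|
| ≲ 10 keV | $2.5\times10^{-5}$ [5] | $8\times10^{-6}$ | red giants |
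| 0.1 MeV | $7\times10^{-3}$, projected | $3\times10^{-4}$ | cooling |
| 0.5 MeV | $7\times10^{-3}$, projected | $6\times10^{-5}$ | γ rays |
| 3 MeV | $7\times10^{-3}$, projected | $9\times10^{-7}$ ($1.8\times10^{-6}$) | positrons |
| 10 MeV | $3\times10^{-3}$ | $9\times10^{-7}$ ($1.4\times10^{-6}$) | positrons |
| 30 MeV | $2\times10^{-4}$ | $9\times10^{-7}$ ($1.2\times10^{-6}$) | positrons |
| 100 MeV | $9\times10^{-6}$ | $1.0\times10^{-6}$ | γ rays |

The SN bounds inherit the uncertainties of the published emission model. A tenfold reduction of the emissivity would weaken the positron bound by a factor of 3.2 and the γ-ray bounds by a factor of 1.8.

## V. Collider searches

Reference [1] proposed correlated signals in $e^+e^-\to\gamma+{\rm invisible}$ and the τ anomalous magnetic moment as a signature of a τ-philic ALP below 10 MeV. The couplings required for this, up to $g_\tau\sim0.1$, lie inside the band of Eq. (22). Subject to the uncertainty of the trapping regime, such a signal would need another explanation.

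Between 0.21 and 0.68 GeV, the leading visible signature is a displaced muon pair. At $m_a=300$ MeV we have $R_\mu\simeq110$, and the proper decay length is $1.4\ {\rm mm}/g_\tau^2$. Searches in $\gamma\mu^+\mu^-$ and $\tau^+\tau^-\mu^+\mu^-$ final states should therefore accompany the photon channels of Ref. [1].

For ALPs from τ decays in beam dumps [2], the event rate at long lifetime is proportional to $g_\tau^2$ times the visible width. With equal efficiencies for photons and leptons, the smallest accessible coupling decreases by about $(1+R_e+R_\mu)^{1/4}$. This factor is 3.2 at 300 MeV.

## VI. Impact of $c^0_{\gamma\gamma}$ and of the ultraviolet completion

*Bare photon coupling.* The SN limits of Ref. [1] disappear along the line $c^0_{\gamma\gamma}=-c_\tau B_1(4m_\tau^2/m_a^2)$. On this line $|c^0_{\gamma\gamma}/c_\tau|<3\times10^{-4}$ for $m_a\le100$ MeV, so Eq. (14) is unaffected. The cooling, positron and $e^+e^-\gamma$ bounds all remain, and they close this flat direction at least up to 30 MeV.

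*Chirality.* Let the ALP couple to $\tau_R$ and to the third lepton doublet with coefficients $c_R$ and $c_L$, so that $c_\tau=c_R-c_L$. Define $\xi=-c_L/2c_\tau$. The $SU(2)$ and hypercharge anomaly coefficients are then $\xi c_\tau$ and $(1-\xi)c_\tau$. At leading-logarithmic order, the equations of Ref. [9] add

$$
\delta\kappa_f=\frac{3\xi}{8\pi^2}\left[\frac{3\alpha^2}{4s_w^4}-\frac{\alpha^2}{c_w^4}\sum_hY_{fh}^2\right]\ln\frac{M^2}{m_Z^2}.\tag{31}
$$

The bracket is positive for every fermion. Both couplings in Eq. (14) therefore increase for axial ($\xi=1/4$) and left-handed ($\xi=1/2$) interactions.

*Heavy scale.* Other τ-philic completions change the constant that accompanies $\ln M^2$, which amounts to a rescaling of $M$. Lowering $M$ to 200 GeV weakens our limits by about 35%. Raising it to $10^6$ GeV strengthens them by a factor of two.

The bounds can be evaded by tuning a negative $\xi$, or by introducing light-fermion couplings at $M$ that cancel Eq. (14). In the second case the ALP is no longer τ-philic in the sense of Sec. II.

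## VII. Comparison to other scalars

A pseudoscalar with a τ Yukawa coupling corresponds to Eq. (1) with $c^0_{\gamma\gamma}=-c_\tau$. Its photon coupling is unsuppressed, and

$$
\frac{\Gamma_{ee}}{\Gamma_{\gamma\gamma}}\simeq\frac{8\pi^2\kappa_e^2m_e^2\beta_e}{\alpha^2m_a^2}<10^{-2}\qquad\text{for }|\kappa_e|<10^{-4}.\tag{32}
$$

The τ loop of a CP-even scalar is also unsuppressed. We therefore leave the limits of Ref. [1] on these two particles unchanged. Dominant dilepton decays are characteristic of the derivatively coupled ALP and offer a way to distinguish it from them.

## VIII. Conclusion

The τ-loop coupling of a light τ-philic ALP to real photons is so small that two-loop couplings to light fermions overtake it. We have computed these couplings in Eqs. (9)–(14) and combined them with published stellar and SN results.

For $1.1\ {\rm MeV}\le m_a\le100$ MeV, the lower edge of the excluded region moves to $g_\tau\simeq(1\text{–}2)\times10^{-6}$, or $f_a/|c_\tau|\simeq(1\text{–}2)\times10^6$ GeV. Two independent observations support this limit between 3 and 30 MeV. The gain is about 3000 at 10 MeV and about ten at 100 MeV, and the limits also improve at all lower masses. We have not derived new SN limits above 100 MeV. Up to 0.68 GeV, the existing ones should be reevaluated with the dilepton widths of Eq. (16).

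## Appendix A: Loop functions

For a unit-charge fermion of mass $m$ and coupling $c$, the triangle amplitude for $a(q)\to\gamma^*(k_1)\gamma^*(k_2)$ is that of the photon operator in Eq. (1), with $c^0_{\gamma\gamma}$ replaced by the standard expression

$$
c\left[1-\int\frac{2m^2\,d^3x\;\delta(1-x_1-x_2-x_3)}{m^2-x_1x_2q^2-x_2x_3k_1^2-x_1x_3k_2^2}\right].\tag{A1}
$$

For real photons, the bracket is $B_1(x)=1-x\arcsin^2(x^{-1/2})$ with $x=4m^2/m_a^2$, continued analytically to $x<1$. It tends to 1 as $x\to0$. For $x\ge1$ it obeys $B_1\le-1/3x$, with equality as $x\to\infty$.

For $q^2=0$ and $k_1^2=k_2^2=-K^2$, the denominator is $m^2+z(1-z)K^2$ with $z=x_3$. The measure is $(1-z)\,dz$, which symmetry under $z\to1-z$ reduces to $dz/2$. The bracket becomes $\Phi(K^2/m^2)$, and integration by parts gives Eq. (6).

To evaluate Eq. (9), write

$$
\Phi\!\left(\frac{K^2}{m^2}\right)=\int_0^1dz\,\frac{K^2}{K^2+\mu_z^2},\qquad \mu_z^2=\frac{m^2}{z(1-z)},\qquad\int_0^1dz\,\ln\mu_z^2=\ln m^2+2 .\tag{A2}
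$$

Expanding $q_{fh}^2$ leaves three integrals. Up to power corrections, they are

$$
\begin{aligned}
\int\frac{dK^2}{K^2}\,\frac{K^2}{K^2+\mu_z^2}\,(1-r)^2&=\ln\frac{m_Z^2}{\mu_z^2}-1\qquad(\mu_z\ll m_Z),\\
\int\frac{dK^2}{K^2}\,2r(1-r)&=2,\\
\int\frac{dK^2}{K^2}\,\frac{\mu_z^2}{K^2+\mu_z^2}\,r^2&=\ln\frac{\mu_z^2}{m_Z^2}-1\qquad(\mu_z\gg m_Z).
\end{aligned}\tag{A3}
$$

Averaging the first over $z$ with $m=m_\tau$, and the third with $m=M$, gives Eq. (10).

## Appendix B: Gamma-ray yield

We approximate Eq. (20) by $N_aE^2e^{-E/T}/2T^3$ with $T=34.4$ MeV. This preserves its normalization and mean energy.

For $m_a\lesssim30$ MeV we set $p=E$ and drop the $R_\star$ term, which is a few percent at most. Equation (25) becomes

$$
N_\gamma=\frac{N_at_{\rm obs}}{m_a}\int dx\,\frac{d\Gamma_\gamma}{dx}\,J(x),\tag{B1}
$$

where

$$
J(x)=\frac{2}{x^2}\int_{E_1}^{E_2}\!dE_\gamma\,E_\gamma\int_{E_\gamma/x}^\infty\!dE\,\frac{E\,e^{-E/T}}{2T^3}
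=T\left[G\!\left(\frac{E_1}{xT}\right)-G\!\left(\frac{E_2}{xT}\right)\right]\tag{B2}
$$

and $G(y)=(y^2+3y+3)e^{-y}$. Its values are:

| $x$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 | 1 |
|---|---|---|---|---|---|---|---|---|---|---|
| $J$ [MeV] | 1.9 | 24.6 | 49.0 | 63.8 | 70.6 | 71.9 | 69.9 | 66.2 | 61.7 | 57.0 |

Let $P(x)=[1+(1-x)^2]/x$. We apply the trapezoidal rule, treating the logarithm analytically in the last interval:

$$
\int_0^1 dx\,PJ=130\ {\rm MeV},\qquad\int_0^1dx\left[\frac{2(1-x)}{x}-P\ln(1-x)\right]J=204\ {\rm MeV}.\tag{B3}
$$

Together with $2J(1)=114$ MeV, these give Eq. (28).

For $m_a<2m_e$, Eqs. (3) and (17) give $\Gamma_{\gamma\gamma}\ge6.1\times10^{-3}g_\tau^2(m_a/{\rm MeV})^7\ {\rm s}^{-1}$. Inserting this in Eq. (B1) gives Eq. (27).

For heavier ALPs we need the massive spectrum, which was studied in Ref. [25]. Nonrelativistic nucleons couple through $\vec\sigma\cdot\vec\nabla a$. In the long-wavelength approximation, the emission rate is then proportional to $p^2S_\sigma(-E)\,d^3p/E\propto p^3S_\sigma(-E)\,dE$. The spin structure function $S_\sigma$ does not depend on $m_a$, so $dN/dE=(p/E)^3\,dN_0/dE$. Using the velocity at infinity underestimates the yield, because ALPs move faster at their production point.

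For $m_a\le100$ MeV and $E>E_*=E_2+m_a^2/4E_2$, the entire band $[E_1,E_2]$ is kinematically accessible. We keep only these ALPs, and in the $R_\star$ term we replace $p$ by its smallest value $p_*=E_2-m_a^2/4E_2$. With $y=E_*/T$, this gives

$$
N_\gamma\ge\frac{N_a\Gamma_{\gamma\gamma}t_{\rm obs}(E_2^2-E_1^2)}{m_aT}\left[1-\frac{R_\star m_a^2}{t_{\rm obs}\,p_*(E_1+E_2)}\right]\left[(1+y)e^{-y}-\frac{m_a^2}{T^2}\int_y^\infty\frac{e^{-u}}{u}\,du\right].\tag{B4}
$$

At $m_a=100$ MeV, $\Gamma_{\gamma\gamma}=1.37\times10^6g_\tau^2\ {\rm s}^{-1}$ and the two brackets equal 0.52 and 0.072. Hence $N_\gamma\ge5.8\times10^{71}g_\tau^4$. The corresponding coefficients at 50 and 70 MeV are $9.4\times10^{70}$ and $2.7\times10^{71}$. These give the limits quoted in case (iii) of Sec. IV.
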